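\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\del}{\partial}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\weakto}{\rightharpoonup}
\renewcommand{\phi}{\varphi}

\title[Symmetry breaking for spiraling solutions]{A short proof of symmetry breaking for spiraling solutions of nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider sign-changing solutions of
$$
-\Delta v+v=|v|^{p-2}v \qquad \text{in $\R^3$,}\qquad 2<p<\infty,
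$$
which are invariant under a screw motion. Agudelo, K\"ubler and Weth proved that such solutions of least energy exist for every slope of the screw motion, and that they are axially symmetric for small slopes but not for large ones. We give a short, self-contained proof of this theorem. It needs no concentration-compactness, degree theory or Moser iteration, and no uniform energy gap for entire nodal solutions. It also shows that the symmetry is lost at a single critical slope.
\end{abstract}

\maketitle

\section{Introduction}

This note deals with solutions of the nonlinear Schr\"odinger equation
\begin{equation}\label{eq:nls}
-\Delta v+v=|v|^{p-2}v \qquad \text{in $\R^3$,}
\end{equation}
with $p>2$, which decay in two of the three variables. Writing points of $\R^3$ as $(x,t)\in\R^2\times\R$, we ask that $v(x,t)\to0$ as $|x|\to\infty$, uniformly in $t$. Positive solutions of this kind which are periodic and nonconstant in $t$ were found by Dancer \cite{Dancer}. Farina, Malchiodi and Rizzi \cite{FMR} showed that the bounded, positive, $t$-periodic ones always have an axis of symmetry.

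For sign-changing solutions the picture is different. Following work on the Allen--Cahn equation \cite{dPMP,CDdP}, Agudelo, K\"ubler and Weth \cite{AKW} studied \emph{spiraling solutions} of \eqref{eq:nls}. These have the form
\begin{equation}\label{eq:lift}
v(x,t)=u(R_{-t/\lambda}\,x),
\end{equation}
where $R_\alpha$ is the rotation of $\R^2$ by the angle $\alpha$ and $\lambda>0$ is the slope of the screw motion. With $\del_\theta:=x_1\del_{x_2}-x_2\del_{x_1}$, the problem for the profile $u$ is
\begin{equation}\label{eq:planar}
\left\{
\begin{aligned}
-\Delta u-\frac1{\lambda^2}\del_\theta^2u+u&=|u|^{p-2}u &&\qquad\text{in $\R^2$,}\\
u(x)&\to0 &&\qquad\text{as $|x|\to\infty$,}
\end{aligned}
\right.
\end{equation}
and $v$ is symmetric about the $t$-axis exactly when $u$ is radial.

\medskip
We keep the variational setting of \cite{AKW}. Let $|\cdot|_\rho$ be the norm of $L^\rho(\R^2)$, and let
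$$
H:=\bigl\{u\in H^1(\R^2):\ \del_\theta u\in L^2(\R^2)\bigr\},\qquad
\|u\|_\lambda^2:=|\nabla u|_2^2+\frac1{\lambda^2}|\del_\theta u|_2^2+|u|_2^2 .
$$
The norms $\|\cdot\|_\lambda$ are equivalent, and each makes $H$ a Hilbert space. By a \emph{solution} of \eqref{eq:planar} we mean a critical point of the $C^1$-functional
$$
E_\lambda:H\to\R,\qquad E_\lambda(u):=\frac12\|u\|_\lambda^2-\frac1p|u|_p^p .
$$
A solution is \emph{nodal} if it changes sign, and it is a \emph{least energy nodal solution} if, in addition, no nodal solution has smaller energy. We prove the following theorem.

\begin{theorem}\label{thm:main}
Let $p>2$. Problem \eqref{eq:planar} has a least energy nodal solution for each $\lambda>0$, and there is a number $\lambda_*\in(0,\infty)$ such that
\begin{itemize}
\item[(i)] if $\lambda<\lambda_*$, then all least energy nodal solutions are radial;
\item[(ii)] if $\lambda>\lambda_*$, then no least energy nodal solution is radial.
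\end{itemize}
\end{theorem}

This is the main result of Agudelo, K\"ubler and Weth \cite[Theorem 1.2]{AKW} in a sharper form. They obtain (i) for $\lambda<\lambda_0$ and (ii) for $\lambda>\Lambda_0$ with constants $0<\lambda_0\le\Lambda_0<\infty$, whereas here $\lambda_0=\Lambda_0$. Part (i) rests on a lower bound for the energy of nonradial solutions, which is a quantitative version of \cite[Theorem 1.3(ii)]{AKW}.

\begin{theorem}\label{thm:radial}
Let $p>2$. There is $c_p>0$ such that, for all $\lambda>0$, every nonradial solution $u$ of \eqref{eq:planar} satisfies
$$
E_\lambda(u)\ge c_p\,\lambda^{-\frac4{p-2}} .
$$
\end{theorem}

The only earlier proof of the symmetry breaking result that we know is the one in \cite{AKW}. We compare it with ours step by step and indicate where the ideas come from.

\smallskip
\emph{Compactness.} In \cite{AKW}, the compactness of the embedding $H\hookrightarrow L^p(\R^2)$ is derived from Lions' lemma and an analysis of translated sequences. We read it off from the inequality $\int_{\R^2}|x|u^4\,dx\le\|u\|_1^4$, which combines the radial estimate of Strauss \cite{Strauss} with the product argument of Ladyzhenskaya \cite{Lady}. Other Strauss type inequalities for nonradial functions can be found in \cite{ChoOzawa,Luca}.

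\smallskip
\emph{Existence.} Like \cite{AKW}, we minimize over the nodal Nehari set, following Castro, Cossio and Neuberger \cite{CCN}. For the fact that minimizers are solutions, \cite{AKW} refers to the deformation and degree argument of Bartsch, Weth and Willem \cite{BWW}. We use the homogeneity of the nonlinearity to reduce that argument to the intermediate value theorem.

\smallskip
\emph{Large $\lambda$.} The proof in \cite{AKW} constructs ground states in a half plane, determines the limit of their energy, and applies a theorem of Weth \cite{Weth}: the energies of all nodal $H^1$-solutions of $-\Delta u+u=|u|^{p-2}u$ exceed twice the ground state energy by a fixed amount. We need none of these three ingredients. We compare one radial solution with a pair of disjoint bumps. This is the familiar reason why the nodal Nehari level in $H^1(\R^2)$ is not attained, see e.g.\ \cite[Section 2]{BDL}.

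\smallskip
\emph{Small $\lambda$.} As in \cite{AKW}, we use Wirtinger's inequality in the angular variable. Arguments of this type are classical for Neumann problems with large diffusion \cite{LNT}. In \cite{AKW} the inequality is combined with an $L^\infty$-bound, uniform in $\lambda$, which is proved by Moser iteration. We estimate the difference between a solution and a rotated copy in $L^p$ instead, so that only the energy enters.

\smallskip
The single threshold then follows from monotonicity in $\lambda$. Terracini, Tzvetkov and Visciglia \cite{TTV} obtained a threshold of the same kind for ground states on product spaces.

\begin{remark}
The exponent in Theorem~\ref{thm:radial} is optimal as $\lambda\to0$, because the odd solutions studied in \cite[Section 4.2]{AKW} have energy $O(\lambda^{-4/(p-2)})$. The results of \cite{AKW} on these odd solutions are of independent interest. We do not reprove them, and our proofs use no result of \cite{AKW}.
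\end{remark}

Section~\ref{sec:prelim} contains the compact embedding and the existence of least energy nodal solutions. In Section~\ref{sec:symmetry} we prove Theorem~\ref{thm:radial} and the rest of Theorem~\ref{thm:main}. The appendix, which is not used elsewhere, checks that critical points of $E_\lambda$ satisfy both lines of \eqref{eq:planar} pointwise.

\section{Preliminary results}\label{sec:prelim}

We fix $p>2$ and write $u^+:=\max\{u,0\}$ and $u^-:=\min\{u,0\}$. If $u\in H$, then $u^\pm\in H$ and $\|u\|_\lambda^2=\|u^+\|_\lambda^2+\|u^-\|_\lambda^2$. Apart from basic properties of Sobolev spaces, including Rellich's theorem, we use three textbook facts.
\begin{itemize}
\item[(a)] The Gagliardo--Nirenberg inequality: for $2\le\rho<\infty$ and $w\in H^1(\R^2)$,
$$
|w|_\rho\le C_\rho\,|w|_2^{2/\rho}\,|\nabla w|_2^{1-2/\rho}.
$$
\item[(b)] Wirtinger's inequality: $\int_0^{2\pi}g^2\le\int_0^{2\pi}(g')^2$ for $g\in H^1(\R/2\pi\mathbb Z)$ with mean zero.
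\item[(c)] If $w\in H^1(\R^2)$ solves $-\Delta w+w=g$ weakly, where $0\le g\in L^2(\R^2)$ and $g\ne0$, then $w>0$ a.e. Indeed, $w$ is the convolution of $g$ with the positive Bessel kernel.
\end{itemize}

\begin{lemma}\label{lem:compact}
Every $u\in H$ satisfies
\begin{equation}\label{eq:weighted}
\int_{\R^2}|x|\,u^4\,dx\le\|u\|_1^4 .
\end{equation}
Consequently, the embedding $H\hookrightarrow L^p(\R^2)$ is compact.
\end{lemma}

\begin{proof}
In polar coordinates $u$ belongs to $H^1_{loc}((0,\infty)\times\R)$, so we may assume that it is locally absolutely continuous on almost every ray and almost every circle. Put
$$
A(\theta):=\int_0^\infty(u^2+u_r^2)\,r\,dr,\qquad B(r):=\int_0^{2\pi}(u^2+u_\theta^2)\,d\theta .
$$
If $A(\theta)<\infty$, then $\liminf_{s\to\infty}u(s,\theta)^2=0$. On a circle, the oscillation of $u^2$ is at most half of its total variation. Hence, for a.e.\ $(r,\theta)$,
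$$
r\,u(r,\theta)^2\le r\int_r^\infty2|uu_r|\,ds\le A(\theta),\qquad
u(r,\theta)^2\le\int_0^{2\pi}\Bigl(\frac{u^2}{2\pi}+|uu_\theta|\Bigr)d\theta'\le B(r).
$$
Multiplying these bounds and integrating against $r\,dr\,d\theta$, we get
$$
\int_{\R^2}|x|\,u^4\,dx\le\int_0^{2\pi}A(\theta)\,d\theta\int_0^\infty B(r)\,r\,dr\le\|u\|_1^4 .
$$

Now let $u_n\weakto0$ in $H$. Then $u_n\to0$ in $L^4_{loc}(\R^2)$ by Rellich's theorem, and $\int_{|x|>R}u_n^4\,dx\le C/R$ for all $n$ and $R$ by \eqref{eq:weighted}. Thus $|u_n|_4\to0$. Since $(u_n)_n$ is bounded in $L^2$ and in $L^{2p}$ by (a), H\"older's inequality gives $|u_n|_p\to0$.
\end{proof}

For the rest of this section we fix $\lambda>0$. If $u_n\weakto u$ in $H$, then $u_n^\pm\to u^\pm$ in $L^p$ by Lemma~\ref{lem:compact}. Being bounded in $H$, the functions $u_n^\pm$ also converge weakly in $H$ to $u^\pm$. Therefore
\begin{equation}\label{eq:lsc}
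|u^\pm|_p=\lim_{n\to\infty}|u_n^\pm|_p,\qquad \|u^\pm\|_\lambda\le\liminf_{n\to\infty}\|u_n^\pm\|_\lambda .
\end{equation}
In particular, the set
$$
\cS:=\{u\in H:\ u^+\ne0,\ u^-\ne0\}
$$
is open in $H$. Moreover, the two maps $u\mapsto\|u^\pm\|_\lambda^2$ are continuous on $H$, because they are lower semicontinuous and their sum is continuous.

For $u\in H\setminus\{0\}$, the function $t\mapsto E_\lambda(tu)$ attains its maximum over $t\ge0$ at
$$
\tau(u):=\bigl(\|u\|_\lambda^2/|u|_p^p\bigr)^{\frac1{p-2}},
$$
and the maximum equals
\begin{equation}\label{eq:Q}
Q_\lambda(u):=\Bigl(\frac12-\frac1p\Bigr)\Bigl(\frac{\|u\|_\lambda}{|u|_p}\Bigr)^{\frac{2p}{p-2}} .
\end{equation}
The functional $Q_\lambda$ is of class $C^1$ on $H\setminus\{0\}$, and differentiating \eqref{eq:Q} shows that
\begin{equation}\label{eq:derivative}
Q_\lambda'(u)=E_\lambda'(u)\qquad\text{if $\|u\|_\lambda^2=|u|_p^p$.}
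\end{equation}
We define
$$
J_\lambda(u):=Q_\lambda(u^+)+Q_\lambda(u^-)\quad\text{for $u\in\cS$,}\qquad \beta_\lambda:=\inf_{\cS}J_\lambda .
$$
The value $J_\lambda(u)$ does not change when $u^+$ and $u^-$ are multiplied by two positive constants. Since $E_\lambda(tu)=E_\lambda(tu^+)+E_\lambda(tu^-)$, every $u\in\cS$ satisfies
\begin{equation}\label{eq:QJ}
Q_\lambda(u)\le J_\lambda(u),\qquad\text{with equality if $\tau(u^+)=\tau(u^-)$.}
\end{equation}
Finally, $E_\lambda=J_\lambda$ on the nodal Nehari set
$$
\cM_\lambda:=\{u\in\cS:\ \tau(u^+)=\tau(u^-)=1\}.
$$
This set contains every nodal solution $u$, as one sees by testing the equation with $u^\pm$.

\begin{proposition}\label{prop:existence}
Problem \eqref{eq:planar} has a least energy nodal solution. The least energy nodal solutions are precisely the functions $u\in\cM_\lambda$ with $J_\lambda(u)=\beta_\lambda$.
\end{proposition}

\begin{proof}
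All nodal solutions lie in $\cM_\lambda$, where $E_\lambda=J_\lambda\ge\beta_\lambda$. So it suffices to show that some $u\in\cM_\lambda$ satisfies $J_\lambda(u)=\beta_\lambda$, and that every such $u$ is a solution.

Take a minimizing sequence $(u_n)_n$ for $J_\lambda$ in $\cS$, normalized by $|u_n^\pm|_p=1$. It is bounded in $H$ by \eqref{eq:Q}, so a subsequence converges weakly to some $u$. By \eqref{eq:lsc}, we have $u\in\cS$ and $J_\lambda(u)=\beta_\lambda$. Then $\tau(u^+)u^++\tau(u^-)u^-$ is a minimizer which lies in $\cM_\lambda$.

Next, let $u\in\cM_\lambda$ be any minimizer, and suppose that $E_\lambda'(u)\ne0$. By \eqref{eq:derivative}, there is $\phi\in H$ with $Q_\lambda'(u)\phi<0$. Put
$$
u_{s,t}:=(1+s)u^++(1-s)u^-+t\phi ,
$$
and choose $\delta\in(0,1)$ such that $u_{s,t}\in\cS$ and $Q_\lambda'(u_{s,t})\phi<0$ for $|s|,|t|\le\delta$. The function
$$
h(s,t):=\tau(u_{s,t}^+)-\tau(u_{s,t}^-)
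$$
is continuous on $[-\delta,\delta]^2$, and $h(s,0)=\frac1{1+s}-\frac1{1-s}$. Hence $h(\delta,t)<0<h(-\delta,t)$ for some $t\in(0,\delta]$, and for this $t$ there is $s\in(-\delta,\delta)$ with $h(s,t)=0$. Using both parts of \eqref{eq:QJ}, we arrive at the contradiction
\[
\beta_\lambda\le J_\lambda(u_{s,t})=Q_\lambda(u_{s,t})<Q_\lambda(u_{s,0})\le J_\lambda(u_{s,0})=J_\lambda(u)=\beta_\lambda . \qedhere
\]
\end{proof}

\section{Radiality and nonradiality of least energy nodal solutions}\label{sec:symmetry}

We show that the set
$$
I:=\{\lambda>0:\ \text{\eqref{eq:planar} has a radial least energy nodal solution}\}
$$
is bounded and nonempty, and that $\lambda_*=\sup I$ has the required properties. Note that $J_\lambda(u)$ does not depend on $\lambda$ if $u\in\cS$ is radial, and that it is strictly decreasing in $\lambda$ otherwise.

\begin{proposition}\label{prop:bounded}
The set $I$ is bounded.
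\end{proposition}

\begin{proof}
We may assume that $I$ contains a number $\mu$, and we fix a radial least energy nodal solution $u$ for this parameter. If $\lambda\in I$ and $\tilde u$ is a radial least energy nodal solution for $\lambda$, then $\beta_\lambda=J_\lambda(\tilde u)=J_\mu(\tilde u)\ge\beta_\mu$. It is therefore enough to prove that $\beta_\lambda<\beta_\mu$ for all large $\lambda$.

Define $Q_*$ on $H^1(\R^2)\setminus\{0\}$ by \eqref{eq:Q}, with the norm $\|w\|_{H^1}=(|\nabla w|_2^2+|w|_2^2)^{1/2}$ in place of $\|w\|_\lambda$. Since $u\in\cM_\mu$ is radial, we have $\|u^\pm\|_{H^1}^2=|u^\pm|_p^p$ and $Q_*(u^+)+Q_*(u^-)=\beta_\mu$. Replacing $u$ by $-u$ if necessary, we may assume that $Q_*(u^+)\le\beta_\mu/2$.

The function $u^+$ does not minimize $Q_*$. Otherwise $Q_*'(u^+)=0$, and the computation which gave \eqref{eq:derivative} yields
$$
-\Delta u^++u^+=(u^+)^{p-1}\qquad\text{weakly in $\R^2$.}
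$$
The right-hand side is in $L^2$ by (a). So $u^+>0$ a.e.\ by (c), which is impossible as $u^-\ne0$.

Since $C_c^\infty(\R^2)$ is dense in $H^1(\R^2)$, there is thus $\phi\in C_c^\infty(\R^2)\setminus\{0\}$ with $Q_*(\phi)<\beta_\mu/2$. Choose $y\in\R^2$ such that $\phi$ and $\phi(\cdot-y)$ have disjoint supports, and let
$$
\psi:=|\phi|-|\phi(\cdot-y)| .
$$
This is a sign-changing $H^1$-function with compact support, so $\psi\in\cS$. As $\lambda\to\infty$,
\[
\beta_\lambda\le J_\lambda(\psi)\to Q_*(\psi^+)+Q_*(\psi^-)=2Q_*(\phi)<\beta_\mu . \qedhere
\]
\end{proof}

To treat small values of $\lambda$, we prove the energy bound for nonradial solutions.

\begin{proof}[Proof of Theorem~\ref{thm:radial}]
Since $u$ is nonradial, there is an angle $\alpha$ such that $\tilde u:=u\circ R_\alpha$ differs from $u$. The function $w:=u-\tilde u$ has mean zero on almost every circle about the origin. Hence $|w|_2\le|\del_\theta w|_2\le\lambda\|w\|_\lambda$ by (b), and (a) gives
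$$
|w|_p\le C_p\,\lambda^{2/p}\,\|w\|_\lambda .
$$
As $E_\lambda$ is invariant under rotations, $\tilde u$ is a solution as well. We subtract the equations for $u$ and $\tilde u$ and test with $w$. By the mean value theorem and H\"older's inequality,
\begin{align*}
\|w\|_\lambda^2&=\int_{\R^2}\bigl(|u|^{p-2}u-|\tilde u|^{p-2}\tilde u\bigr)w\,dx
\le(p-1)\int_{\R^2}\bigl(|u|^{p-2}+|\tilde u|^{p-2}\bigr)w^2\,dx\\
&\le2(p-1)\,|u|_p^{p-2}\,|w|_p^2\le2(p-1)\,C_p^2\,\lambda^{4/p}\,|u|_p^{p-2}\,\|w\|_\lambda^2 .
\end{align*}
Since $w\ne0$ and $\|u\|_\lambda^2=|u|_p^p$, it follows that
\[
E_\lambda(u)=\Bigl(\frac12-\frac1p\Bigr)|u|_p^p\ge\Bigl(\frac12-\frac1p\Bigr)\bigl(2(p-1)C_p^2\bigr)^{-\frac p{p-2}}\,\lambda^{-\frac4{p-2}} . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Existence was shown in Proposition~\ref{prop:existence}. Fix any radial function $\psi\in\cS$. Least energy nodal solutions have energy $\beta_\lambda\le J_\lambda(\psi)$, and this bound does not depend on $\lambda$. By Theorem~\ref{thm:radial}, they are radial when $\lambda$ is small. So $I$ is nonempty, and Proposition~\ref{prop:bounded} gives
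$$
\lambda_*:=\sup I\in(0,\infty).
$$
Part (ii) holds by the definition of $I$.

To prove (i), let $\lambda<\lambda_*$. Choose $\mu\in I$ with $\mu>\lambda$ and a radial least energy nodal solution $u_0$ for the parameter $\mu$. Every nonradial $u\in\cS$ satisfies
$$
J_\lambda(u)>J_\mu(u)\ge\beta_\mu=J_\mu(u_0)=J_\lambda(u_0)\ge\beta_\lambda .
$$
By Proposition~\ref{prop:existence}, such a function is not a least energy nodal solution for the parameter $\lambda$.
\end{proof}

\appendix
\section{}

As in \cite{AKW}, solutions were understood in the weak sense above. For completeness, we verify that they are classical and decay.

\begin{lemma}
Let $u\in H$ be a critical point of $E_\lambda$, and define $v$ by \eqref{eq:lift}. Then, after modification on null sets, $v$ is a $C^2$-solution of \eqref{eq:nls} with $v(x,t)\to0$ as $|x|\to\infty$ uniformly in $t$, and $u=v(\cdot,0)$ solves \eqref{eq:planar} classically.
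\end{lemma}

\begin{proof}
For $\psi\in C_c^\infty(\R^3)$, define $P\psi\in C_c^\infty(\R^2)$ by $P\psi(y):=\int_\R\psi(R_{t/\lambda}y,t)\,dt$. The operator $P$ commutes with $\Delta_x$ and with $\del_\theta$. Integrating $\frac{d}{dt}\psi(R_{t/\lambda}y,t)$ over $\R$ gives $P\del_t\psi=-\lambda^{-1}\del_\theta P\psi$. Therefore
\begin{align*}
\int_{\R^3}v\,(-\Delta\psi+\psi)&=\int_{\R^2}u\,P(-\Delta\psi+\psi)=\int_{\R^2}u\,\bigl(-\Delta-\lambda^{-2}\del_\theta^2+1\bigr)P\psi\\
&=\int_{\R^2}|u|^{p-2}u\,P\psi=\int_{\R^3}|v|^{p-2}v\,\psi ,
\end{align*}
so $v$ solves \eqref{eq:nls} in the sense of distributions. Each slice $v(\cdot,t)$ is a rotation of $u\in L^2\cap L^{2p-2}$, so $v$ and $\Delta v$ belong to $L^2_{loc}(\R^3)$. By the interior $H^2$-estimate for the Laplacian and the embedding $H^2_{loc}(\R^3)\subset C(\R^3)$, the function $v$ is continuous and
$$
v(x,t)^2\le C\int_{B_1(x,t)}\bigl(v^2+|\Delta v|^2\bigr)\le C'\int_{|y|\ge|x|-1}\bigl(u^2+|u|^{2p-2}\bigr)\,dy .
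$$
The right-hand side is bounded and tends to zero as $|x|\to\infty$. Thus $\Delta v$ is bounded, which gives $v\in C^1(\R^3)$. Then $\Delta v\in C^1(\R^3)$, and so $v\in C^2(\R^3)$. Finally, the continuous function $(y,t)\mapsto v(R_{t/\lambda}y,t)$ agrees with $u(y)$ a.e. It is therefore independent of $t$, and $u=v(\cdot,0)$ a.e.
\end{proof}

\end{document}
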